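\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\LL}{\mathcal{L}}

\title{On the Number of Channels and the Redundancy\\ Needed for Las Vegas Sequence Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A word of length $n$ is sent through $N$ channels. Each channel applies a uniformly random error pattern with bounded numbers of insertions, deletions and substitutions, at most $t$ errors in total. A Las Vegas decoder may give up, but it may never return a wrong word. The previously known decoder for this model needs an alphabet of size at least four and a number of channels exponential in $t$.

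We show that three channels suffice for almost all words, over every alphabet, when $t=o(\sqrt n)$. When the three error bounds are comparable, we determine the order of the optimal trade-off for $t$ up to a small constant fraction of $n$. Without coding, the number of channels needed is $\exp(\Theta(t^2/n))$ once $t^2/n$ is large. The optimal redundancy is $\Theta(t\log(n/t))$ for one channel, $\Theta(t)$ for two channels, and $\Theta((t^2/n)\log(n/t))$ for every number of channels from three to $\exp(ct^2/n)$.
\end{abstract}

\noindent\textbf{Keywords:} Sequence Reconstruction, DNA Storage, Las Vegas Decoding, Zero-Undetected-Error Coding, Insertions, Deletions, Substitutions.

\section{Introduction}

In the \emph{sequence reconstruction problem} of Levenshtein \cite{Lev}, a receiver has to recover a word from several erroneous copies of it. The problem is central in DNA storage, where a strand is read many times and each read may contain insertions, deletions and substitutions. Most of the literature lets an adversary choose the outputs; see, for example, \cite{CKNY,PGK,SCQ,JLLP}. The answer of the decoder is then always right, but the number of channels is typically a power of $n$ whose exponent grows with the number of errors. In \emph{trace reconstruction} the errors are random and far fewer copies suffice \cite{VS,HPP,BLS}, but the answer may be wrong.

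Junnila, Laihonen and Lehtil\"a \cite{JLL} proposed a model with both advantages. The errors are random and their number is bounded, so a decoder can recognize that its outputs leave only one possibility. In this paper, we determine how many channels and how much redundancy this certainty costs.

We write $[a,b]=\{a,a+1,\dots,b\}$, and logarithms are to base $2$. The alphabet is $\Z_q$ for a fixed $q\ge2$. The \emph{redundancy} of a code $C\subseteq\Z_q^n$ is $\log(q^n/|C|)$. An \emph{error pattern} for a word $\bx=x_1\cdots x_n$ has three parts:
\begin{itemize}
\item an insertion vector $(\bw_0,\dots,\bw_n)$, where the possibly empty word $\bw_i$ is inserted after position $i$;
\item a set of deleted positions of $\bx$;
\item a disjoint set of substituted positions of $\bx$, with a nonzero element of $\Z_q$ to be added at each of them.
\end{itemize}
Every inserted, deleted or substituted symbol counts as one error. The \emph{edit distance} $d(\bx,\by)$ is the least number of errors in a pattern turning $\bx$ into $\by$.

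A pattern is \emph{admissible} if it has at most $t_i$ insertions, $t_d$ deletions and $t_s$ substitutions. We denote by $B(\bx)$ the set of words obtained from $\bx$ by admissible patterns. As in \cite[Section~3]{JLL}, the channels apply independent, uniformly random admissible patterns. Throughout the paper,
$$t=t_i+t_d+t_s\ge1\qquad\text{and}\qquad \mu=t^2/n .$$

A word $\bx$ is \emph{consistent} with outputs $\by_1,\dots,\by_N$ if all of them belong to $B(\bx)$. A \emph{Las Vegas decoder} for $C$ either gives up or returns the transmitted codeword, whichever codeword is sent and whichever admissible patterns occur. It can therefore answer only if exactly one codeword is consistent. In information theory, this is known as zero-undetected-error decoding \cite{BLSa}. We call $C$ \emph{$N$-decodable} if, for every transmitted $\bx\in C$, with probability at least $1/2$ no other codeword is consistent with the $N$ outputs. Let $R(N)$ be the least redundancy of an $N$-decodable code.

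The decoder of \cite{JLL} works for almost all words and, for fixed $t$, runs in time $O(Nn)$. It requires $q\ge4$. It also waits for outputs in which all errors involve prescribed symbols, so the number of channels it reads grows exponentially with $t$. Our first theorem removes the restriction on the alphabet and gives the right exponent.

\begin{theorem}\label{thm:A}
For every $q\ge2$ there are constants $c,K>0$ such that the following holds when $t\le cn$.
\begin{enumerate}
\item[(i)] There is a Las Vegas decoder for the whole space $\Z_q^n$ which reads the outputs in triples and spends time $O(nt^3)$ on each triple. For all but a fraction $O(\log^3n/n)$ of the transmitted words, it stops after three channels with probability at least $1-K\mu$, and it reads at most $3e^{K\mu}$ channels on average.
\item[(ii)] Let $\nu=t_i(t_d+t_s)/n\ge K$. For every transmitted word, every Las Vegas decoder for $\Z_q^n$ needs more than $e^{c\nu}$ channels to answer with probability $1/2$.
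\end{enumerate}
\end{theorem}

Thus three channels suffice when $t=o(\sqrt n)$. Two channels do not suffice if $t_s\ge1$ (Theorem~\ref{thm:low12}). Our main theorem describes what coding can achieve.

\begin{theorem}\label{thm:B}
Fix $q\ge2$ and $\alpha>0$. There are constants $c,K>0$ such that the following holds whenever $K\le t\le cn$ and $\min\{t_i,t_s\}\ge\alpha t$.
\begin{enumerate}
\item[(i)] $R(1)=\Theta(t\log(n/t))$.
\item[(ii)] $R(2)=\Theta(t)$.
\item[(iii)] If $\mu\ge K$, then $R(N)=\Theta\bigl(\frac{t^2}{n}\log\frac nt\bigr)$ for all $N$ with $3\le N\le e^{c\mu}$.
\item[(iv)] $R(N)=O(\log^3n/n)$ if $N\ge3\lceil e^{K\mu}\rceil$, and also if $N\ge3$ and $\mu\le c$.
\end{enumerate}
The implied constants depend only on $q$ and $\alpha$. The upper bounds hold for all $t_i,t_d,t_s$.
\end{theorem}

Consider a small constant error rate $\delta=t/n$. The best code rates for one, two and three channels are
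$$1-\Theta(\delta\log(1/\delta)),\qquad 1-\Theta(\delta),\qquad 1-\Theta(\delta^2\log(1/\delta)).$$
The last expression remains valid until the number of channels is exponential in $n$. In other words, the third channel is the last one that changes the order of the redundancy below this point. The picture is very different if wrong answers are tolerated. In the channel with independent insertions and deletions, $n^{o(1)}$ traces then recover almost every word with no coding at all \cite{HPP}.

Two earlier results are closest to our upper bounds. For binary substitution errors and fixed $t$, Wang, Yaakobi and Zhang \cite{WYZ} observed that three outputs at pairwise Hamming distance $2t$ determine the word, and that three random outputs usually have this property. Chakraborty, Das and Krauthgamer \cite{CDK} proved that the median of three insertion-deletion traces of a random word is, with high probability, within edit distance $O(\delta^2\log(1/\delta)n)$ of it; see also \cite{CDLSS}. We take from \cite{CDK} the use of the median and the idea that a random word has no cheap shifted alignment with itself. Our main tool, Lemma~\ref{lem:stab}, is a deterministic inequality for medians. It loses no logarithmic factor, and the decoder can evaluate it.

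In Section~\ref{sec:pat}, we compare different error patterns that explain the same outputs. The upper bounds are derived in Section~\ref{sec:dec} and the lower bounds in Section~\ref{sec:low}.

\section{Error patterns}\label{sec:pat}

\subsection{Regular words}

An interval $I\subseteq[1,n]$ of length $L$ is \emph{repetitive} for $\bx$ if there is a strictly increasing map $g$ from a subset of $I$ into $I$ such that
\begin{itemize}
\item the domain of $g$ has at least $0.99L$ elements,
\item $x_{g(i)}=x_i$ on the domain, and
\item $g(i)\ne i$ for at least $L/3$ values of $i$.
\end{itemize}
For $i\in[0,n]$, let $\rho(i)$ be the maximum of $1200$ and all $L$ for which some interval $[a+1,a+L]$ with $a\le i\le a+L$ is repetitive. Put $\lambda=1250$. We call $\bx$ \emph{regular} if
$$\sum_{i=0}^n\rho(i)\le\lambda n .$$

\begin{lemma}\label{lem:reg}
All but a fraction $O(\log^3n/n)$ of the words in $\Z_q^n$ are regular.
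\end{lemma}

\begin{proof}
Choose $\bx$ uniformly and fix an interval of length $L$. An increasing map is determined by its domain and its range. Hence there are at most $2^{2H(0.01)L}\le2^{0.162L}$ candidates for $g$, where $H$ is the binary entropy function. For a fixed $g$, the pairs $\{i,g(i)\}$ with $g(i)\neq i$ are distinct and form disjoint paths. All the equalities $x_{g(i)}=x_i$ therefore hold with probability at most $q^{-L/3}$. So the interval is repetitive with probability at most $2^{-L/6}$, and
$$\Ex\rho(i)\le1200+\sum_{L>1200}L(L+1)2^{-L/6}\le1201 .$$

Define $\rho^*$ like $\rho$, using only intervals of length at most $18\log n$. Then $\rho^*=\rho$ with probability $1-O(n^{-2})$. Each $\rho^*(i)$ is $O(\log n)$ and depends only on the symbols within distance $O(\log n)$ of $i$. Thus $\sum_i\rho^*(i)$ has mean at most $1201(n+1)$ and variance $O(n\log^3n)$. The claim follows from Chebyshev's inequality.
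\end{proof}

From now on we assume that $t\le n/(96\lambda)$ and that $n$ is so large that at least half of all words are regular. Both conditions follow from $1\le t\le cn$ when $c$ is small.

\subsection{Two explanations of the same outputs}

Let $k\in\{2,3\}$, and let $E=(E_1,\dots,E_k)$ be error patterns, not necessarily admissible, which turn $\bx\in\Z_q^n$ into $\by_1,\dots,\by_k$. Denote their total number of errors by $|E|$. A deletion or substitution at position $i$ has \emph{location} $i$, and so does each symbol of $\bw_i$. List the locations of all errors of $E$ as $\ell_1\le\ell_2\le\dots\le\ell_{|E|}$. The consecutive pair $(\ell_h,\ell_{h+1})$ is \emph{close} if $\ell_{h+1}-\ell_h\le\rho(\ell_h)$. Let $\kappa(E)$ be the number of close pairs, and define
$$\Phi(E)=kt-|E|+8\kappa(E).$$

Suppose that patterns $E'=(E'_1,\dots,E'_k)$ turn another word $\bx'$ into the same outputs. A position which is neither deleted nor substituted in channel $j$ is \emph{copied} to a position of $\by_j$. We call a position $i$ of $\bx$ an \emph{anchor} if there is a position $i'$ of $\bx'$ such that, for every $j$, the positions $i$ and $i'$ are copied to the same position of $\by_j$. We also regard $0$ and $n+1$ as anchors.

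Copying preserves order, so the anchors cut all of our words into corresponding \emph{blocks}. The block between consecutive anchors $a$ and $a+L+1$ consists of the factor $\bu=x_{a+1}\cdots x_{a+L}$ of $\bx$, a factor $\bu'$ of $\bx'$, and factors $\bv_j$ of $\by_j$. Any of these may be empty. The errors of $E$ with locations in $[a,a+L]$ turn $\bu$ into $\bv_1,\dots,\bv_k$. Let $m$ be their number, and let $\kappa_B$ be the number of close pairs among them. Similarly, $m'$ errors of $E'$ turn $\bu'$ into $\bv_1,\dots,\bv_k$. Summed over all blocks, $m$ gives $|E|$, $m'$ gives $|E'|$, and $\kappa_B$ gives at most $\kappa(E)$.

\begin{lemma}\label{lem:block}
Every block has the following properties.
\begin{enumerate}
\item[(i)] If $L>100(m+m')$, then $[a+1,a+L]$ is repetitive.
\item[(ii)] If $m\ge2$ and $m'\le2m$, then $\kappa_B\ge m/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $j\in[2,k]$, define a partial map $g_j$ on $[a+1,a+L]$ by following copied positions along
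$$\bu\ \to\ \bv_1\ \to\ \bu'\ \to\ \bv_j\ \to\ \bu .$$
Each step is strictly increasing and preserves symbols. Each error in the block interrupts these routes for at most one starting position. Hence all the maps $g_j$ are defined on a common set of at least $L-m-m'>0.99L$ positions. A position fixed by all of them would be an anchor, and the interval contains none. There are at most two maps, so one of them moves at least $0.99L/2\ge L/3$ positions.

(ii) The $m-1$ differences of consecutive locations in the block have sum at most $L$. If $L\le300m$, then at most $m/4$ of them exceed $1200$, and $\kappa_B\ge m-1-m/4\ge m/4$. If $L>300m$, then (i) applies. In this case $\rho\ge L$ on $[a,a+L]$, and all $m-1$ pairs are close.
\end{proof}

\begin{lemma}\label{lem:stab}
If $k=3$, then every word $\bx'$ satisfies
\begin{equation}\label{eq:stab}
\sum_{j=1}^3d(\bx',\by_j)\ \ge\ |E|-8\kappa(E)+d(\bx,\bx').
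\end{equation}
In particular, $d(\bx,\bx')\le\Phi(E)$ for every $\bx'$ consistent with $\by_1,\by_2,\by_3$.
\end{lemma}

\begin{proof}
Choose each $E'_j$ with exactly $d(\bx',\by_j)$ errors. The distance $d(\bx,\bx')$ is at most the sum of $d(\bu,\bu')$ over the blocks. Hence it is enough to prove, for each block, that
\begin{equation}\label{eq:local}
d(\bu,\bu')\le m'-m+8\kappa_B .
\end{equation}
Adding the triangle inequalities through $\bv_1$, $\bv_2$ and $\bv_3$ gives $3d(\bu,\bu')\le m+m'$. We distinguish three cases.

\emph{Case A: $m'\ge2m$.} Then $(m+m')/3\le m'-m$, and \eqref{eq:local} follows. This case includes $m=0$.

\emph{Case B: $m=1$.} Two of the words $\bv_j$ equal $\bu$, and the third does not. If $\bu'=\bu$, then $m'\ge1$. Otherwise $m'\ge2d(\bu,\bu')\ge d(\bu,\bu')+1$. Both possibilities give \eqref{eq:local}.

\emph{Case C: $m\ge2$ and $m'<2m$.} Now $d(\bu,\bu')\le m$, whereas Lemma~\ref{lem:block}(ii) gives $m'-m+8\kappa_B\ge m$.

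This proves \eqref{eq:stab}. For a consistent word, the left side of \eqref{eq:stab} is at most $3t$.
\end{proof}

\subsection{Probabilities}

The number of patterns with exactly $j_i$ insertions, $j_d$ deletions and $j_s$ substitutions is
$$q^{j_i}\binom{n+j_i}{j_i}\binom n{j_d}\binom{n-j_d}{j_s}(q-1)^{j_s}.$$
Within the admissible range, increasing one of the three numbers by one multiplies this by at least $(n-t)/t$. The \emph{deficit} of an error type in a channel is the bound for that type minus the actual number of its errors. It follows that each deficit $D$ satisfies
\begin{equation}\label{eq:def}
\Pr[D\ge r]\le\Bigl(\frac t{n-t}\Bigr)^r\qquad\text{and}\qquad\Ex D\le\frac{2t}n .
\end{equation}

Now condition on the numbers of errors, and label the errors of each type in each channel in a random order. The deletions and substitutions of a channel occupy a uniformly random sequence of distinct positions. The insertion locations form a uniformly random multiset from $[0,n]$, so their sequence follows P\'olya's urn. That is, after $l$ insertions, a location already used $r$ times is chosen next with probability $(r+1)/(n+1+l)$. Consequently, an error has a prescribed location with probability at most $1/n$. Two different errors have prescribed locations with probability at most $2/n^2$.

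\begin{lemma}\label{lem:prob}
Let $\bx$ be regular, let $E$ consist of $k\in\{2,3\}$ independent random admissible patterns, and put $A=300\lambda$. Then $\Phi(E)$ is a nonnegative integer and $\Ex\Phi(E)\le A\mu$. For $k=3$, moreover, $\Pr[\Phi(E)=0]\ge e^{-A\mu}$.
\end{lemma}

\begin{proof}
By \eqref{eq:def}, $\Ex(kt-|E|)\le18t/n\le18\mu$. Since $\bx$ is regular, at most $2\lambda n$ pairs $(i,i')$ satisfy $0\le i'-i\le\rho(i)$. Summing over ordered pairs of errors, we get
$$\Ex\kappa(E)\le(3t)^2\cdot\frac2{n^2}\cdot2\lambda n=36\lambda\mu .$$
The first bound follows.

Let $k=3$. All deficits vanish with probability at least $(1-6t/n)^3\ge e^{-36\mu}$, and we condition on this event. Each assignment of distinct locations in $[1,n]$ to the $3t$ errors then has probability at least $(n+t)^{-3t}\ge e^{-3\mu}n^{-3t}$.

We count the assignments without close pairs. Let $\xi_1,\dots,\xi_{3t}$ be independent and uniform on $[1,n]$. For $a<b$, let $F_{ab}$ be the event $|\xi_a-\xi_b|\le\rho(\min\{\xi_a,\xi_b\})$. Its probability is at most $p=4\lambda/n$, and it is mutually independent of all the other events except at most $6t$ of them. Since $12pt\le1/2$, we have $p\le2p(1-2p)^{6t}$. By the Lov\'asz local lemma \cite[Lemma~5.1.1]{AS}, no $F_{ab}$ occurs with probability at least
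$$(1-2p)^{9t^2/2}\ge e^{-72\lambda\mu}.$$
In that case the locations are distinct and there is no close pair. Altogether, $\Pr[\Phi(E)=0]\ge e^{-(39+72\lambda)\mu}\ge e^{-A\mu}$.
\end{proof}

\section{Decoding}\label{sec:dec}

We begin with the decoder of Theorem~\ref{thm:A}(i). It adds a test to the usual dynamic program for the median of three words \cite{San}.

Given $\by_1,\by_2,\by_3$, form an acyclic graph whose vertices are the tuples $(h,p_1,p_2,p_3)$ with $h\in[0,n]$, $p_j\in[0,|\by_j|]$ and $|p_j-h|\le t$. There are two kinds of edges. An edge of the first kind increases one $p_j$ by one and costs $1$; it represents an insertion. An edge of the second kind increases $h$ by one and carries a label $z\in\Z_q$. For each $j$, it either keeps $p_j$ and pays $1$, or increases $p_j$ by one and pays $1$ exactly when the symbol passed in $\by_j$ differs from $z$.

By a \emph{path} we mean a path from $(0,0,0,0)$ to $(n,|\by_1|,|\by_2|,|\by_3|)$. Its labels spell a word $\bz\in\Z_q^n$, and its cost is at least $\sum_jd(\bz,\by_j)$.

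\medskip
\noindent\textbf{Algorithm 1} (Decoding in $\Z_q^n$).
\begin{enumerate}
\item Read three new outputs and compute the least cost of a path.
\item If this cost is $3t$ and all cheapest paths spell the same word, return that word.
\item Otherwise go to Step 1.
\end{enumerate}

\begin{theorem}\label{thm:alg}
Algorithm 1 never returns a wrong word, and one round takes time $O(nt^3)$. If the transmitted word is regular, then each round ends the algorithm with probability at least $\max\{1-A\mu,e^{-A\mu}\}$.
\end{theorem}

\begin{proof}
The true patterns $E$ give a path of cost $|E|\le3t$ which spells the transmitted word $\bx$. If the least cost is $3t$, then this path is a cheapest one. Hence the returned word is $\bx$.

The graph has $O(nt^3)$ edges. One forward pass and one backward pass find the edges lying on cheapest paths. These paths all spell the same word exactly when, for each $h$, all such edges from level $h-1$ to level $h$ have the same label.

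If $\Phi(E)=0$, then $|E|=3t$ and $\kappa(E)=0$. By \eqref{eq:stab}, a path spelling $\bz$ then costs at least $3t+d(\bx,\bz)$, so the test in Step 2 succeeds. Lemma~\ref{lem:prob} and Markov's inequality give the stated probability.
\end{proof}

Next we consider codes. A pattern with at most $r$ errors can be recorded as a sorted list of locations, together with one of at most $2q$ operations for each entry. Hence, for a word of length at most $2n$ and an integer $r\in[1,n]$, the number of words within edit distance $r$ is at most
\begin{equation}\label{eq:ball}
V(r)=(2q)^r\binom{2n+r+1}r=2^{O(r\log(2n/r))}.
\end{equation}
We put $V(0)=1$. Since $n/\mu=(n/t)^2$, we have $\log V(r)=O(\mu\log(n/t))$ for $r=O(\mu)$.

\begin{theorem}\label{thm:three}
Let $s\ge0$ be an integer, and let $C$ be a code of regular words whose pairwise edit distances exceed $s$. For every transmitted codeword, the probability that another codeword is consistent with three outputs is at most $A\mu/(s+1)$. Consequently, $R(3)\le1+O(\mu\log(n/t))$.
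\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stab}, another codeword can be consistent only if $\Phi(E)\ge s+1$. The first claim now follows from Lemma~\ref{lem:prob}. For the second claim, take $s=\lfloor2A\mu\rfloor$ and choose codewords greedily among the regular words. This gives $|C|\ge q^n/(2V(s))$.
\end{proof}

\begin{remark}
Decoding in polynomial time costs one more logarithmic factor. By \cite{CJLW,Hae}, there is a deterministic sketch of $O(s\log^2(n/s))$ bits from which a word of length $n$ can be recovered, given any word within edit distance $s$ of it. Both sketching and recovery take polynomial time. Take $s=\lfloor2A\mu\rfloor\ge1$, and let $C$ consist of the regular words with the most frequent sketch. Its redundancy is $O(\mu\log^2(n/t))$. Two words with the same sketch and distance at most $s$ are equal.

The decoder finds the word $\bz$ spelled by a cheapest path, and recovers a candidate $\bc\in\Z_q^n$ from $\bz$ and the sketch. It returns $\bc$ only if $\bc$ has the right sketch and some patterns $F$ from $\bc$ to the three outputs satisfy $\Phi(F)\le s$. In that case Lemma~\ref{lem:stab}, applied to $\bc$, gives $d(\bc,\bx)\le s$ and hence $\bc=\bx$. Conversely, suppose that the true patterns satisfy $\Phi(E)\le s$. Then $d(\bx,\bz)\le8\kappa(E)\le s$ by \eqref{eq:stab}, so $\bc=\bx$ and the test is passed.

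The function $\rho$ of $\bc$ can be computed by dynamic programming. So can the minimum of $\Phi(F)$: one scans $\bc$ and the three outputs while remembering the location of the previous error. Thus the decoder runs in polynomial time.
\end{remark}

With two channels, the decoder cannot tell which channel made a given error. We show that this costs only a constant number of bits per error.

\begin{theorem}\label{thm:two}
We have $R(2)=O(t)$.
\end{theorem}

\begin{proof}
Let $\bx$ be regular and $k=2$. We have $\Ex\Phi(E)\le A\mu$ and $\Ex\sum_h\rho(\ell_h)\le2\lambda t$. Hence, with probability at least $9/10$,
\begin{equation}\label{eq:good}
\Phi(E)\le20A\mu\qquad\text{and}\qquad\sum_h\rho(\ell_h)\le40\lambda t .
\end{equation}

\noindent\textbf{Claim:} If \eqref{eq:good} holds, then at most $\LL=2^{O(t)}$ words are consistent with the outputs.

\noindent\emph{Proof of the Claim.} Let $\bx'$ be consistent, with admissible patterns $E'$. Call a block \emph{quiet} if $m=0$ and \emph{noisy} otherwise. A quiet block has $d(\bu,\bu')\le m'$. A noisy block has $m'-m+8\kappa_B\ge0$. Indeed, for $m=1$ we have $\bv_1\ne\bv_2$ and thus $m'\ge1$, and for $m\ge2$ we apply Lemma~\ref{lem:block}(ii). Therefore
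$$\sum_{\text{quiet}}d(\bu,\bu')\le|E'|-|E|+8\kappa(E)\le\Phi(E).$$
Let $\bx''$ be obtained from $\bx$ by replacing $\bu$ with $\bu'$ in the noisy blocks only. Then $d(\bx'',\bx')\le20A\mu$.

By Lemma~\ref{lem:block}(i), a noisy block has either $L\le100(m+m')$ or $L\le\rho(\ell_h)$ for each of its errors. Also $|\bu'|\le L+m+m'$. Hence the noisy factors $\bu$ have total length at most $U=(404+40\lambda)t$, and so do the noisy factors $\bu'$. The word $\bx''$ is determined by the following data:
\begin{itemize}
\item the set of errors of $E$ which come first in their blocks (at most $2^{2t}$ choices);
\item for each of these errors, the numbers $\ell_h-a$, $a+L-\ell_h$ and $|\bu'|$, which are at most $6t$ nonnegative integers with sum at most $2U$ (at most $2^{2U+6t}$ choices);
\item the symbols of the words $\bu'$ (at most $q^U$ choices).
\end{itemize}
So there are $2^{O(t)}$ possibilities for $\bx''$, each of length at most $n+4t$. For each of them, \eqref{eq:ball} leaves $2^{O(\mu\log(n/t))}$ possibilities for $\bx'$. Since $\mu\log(n/t)\le t$, the Claim follows.

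\medskip
Select each regular word independently with probability $1/(10\LL)$. Given that $\bx$ is selected and transmitted, another selected word is consistent with probability at most $1/10+1/10$. Here the probability is over both the selection and the channels. By Markov's inequality, with probability at least $3/5$ the selection is such that this happens for at most half of the pairs of patterns. Keep only the selected words with this property. They form a $2$-decodable code of expected size at least $3q^n/(100\LL)$.
\end{proof}

\section{Lower bounds}\label{sec:low}

The obstacle that persists for exponentially many channels is already visible in a small case.

\begin{example}
Let $\bx=0110$, $t_i=t_s=1$ and $t_d=0$. Suppose that a channel inserts $1$ after the first position and changes $x_2$ to $0$. The output $01010$ can also be explained by a single insertion. This leaves one substitution unused, so every word at Hamming distance one from $\bx$ is consistent with the output.
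\end{example}

When $t$ is much larger than $\sqrt n$, all but an exponentially small fraction of the patterns contain many such coincidences.

\begin{lemma}\label{lem:slack}
Let $\nu=t_i(t_d+t_s)/n$ be larger than a suitable constant depending on $q$. Let $\bx,\bx'\in\Z_q^n$ have Hamming distance at most $\nu/(40q)$. Then a random output $\by$ of $\bx$ belongs to $B(\bx')$ with probability at least $1-e^{-\Omega(\nu)}$.
\end{lemma}

\begin{proof}
Let $G$ be the set of positions $i\in[1,n]$ for which $\bw_{i-1}$ is nonempty and ends with the symbol $x_i$. Let $S$ be the set of positions which are deleted or substituted.

We first show that $|G\cap S|\ge\nu/(40q)$ with the required probability. Note that $\nu\le\min\{t_i,t_d+t_s\}$. By \eqref{eq:def}, except with probability $e^{-\Omega(\nu)}$, there are $j\ge t_i/2$ insertions and $|S|\ge(t_d+t_s)/2$. Condition on such numbers of errors.

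In P\'olya's urn, each insertion falls on an already used location with conditional probability at most $2t/n\le1/16$. The probability that this happens at least $j/2$ times is at most $2^j16^{-j/2}=2^{-j}$. Otherwise at least $t_i/4-1$ of the words $\bw_0,\dots,\bw_{n-1}$ are nonempty. Their last symbols are independent and uniform. By Chernoff's bound, $|G|\ge t_i/(10q)$ except with probability $e^{-\Omega(t_i)}$.

The set $S$ is uniformly random given its size, and it is independent of the insertion vector. Hence $|G\cap S|$ is hypergeometric with mean at least $\nu/(20q)$. Chernoff's bound holds also for sampling without replacement \cite{Hoe}. So $|G\cap S|\ge\nu/(40q)$ except with probability $e^{-\Omega(\nu)}$.

Now we change the pattern without changing $\by$. For every $i\in G\cap S$, remove the last symbol of $\bw_{i-1}$ and cancel the error at position $i$. After this, for every such $i$ which had been substituted, put its output symbol at the beginning of $\bw_i$. Each deleted position in $G\cap S$ saves one insertion and one deletion. Each substituted position in $G\cap S$ saves one substitution.

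Finally, we turn the new pattern into a pattern from $\bx'$ to $\by$. Consider a position $i$ with $x_i\ne x'_i$. If it is deleted or substituted, no additional error is needed. Otherwise we spend one of the savings: either we substitute $x_i$ for $x'_i$, or we delete $x'_i$ and put $x_i$ at the beginning of $\bw_i$. There are at most $|G\cap S|$ such positions, so the resulting pattern is admissible.
\end{proof}

\begin{theorem}\label{thm:lowN}
There are constants $c,K>0$, depending only on $q$, such that $R(N)=\Omega(\nu\log(n/\nu))$ whenever $\nu\ge K$ and $N\le e^{c\nu}$.
\end{theorem}

\begin{proof}
Suppose that two distinct codewords $\bx$ and $\bx'$ have Hamming distance at most $\nu/(40q)$, and let $\bx$ be transmitted. By Lemma~\ref{lem:slack}, $\bx'$ is consistent with all outputs with probability at least $1-Ne^{-\Omega(\nu)}$. This exceeds $1/2$ for small $c$ and large $K$. Hence, in an $N$-decodable code, the Hamming balls of radius $r=\lfloor\nu/(80q)\rfloor$ around the codewords are disjoint. The redundancy is therefore at least $\log\binom nr\ge r\log(n/r)$.
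\end{proof}

It remains to consider one and two channels.

\begin{theorem}\label{thm:low12}
Let $t_s\ge1$. Then
$$R(1)\ge\log\binom{n-t}{t_s}-t\log q-2\qquad\text{and}\qquad R(2)\ge t_s/2-2 .$$
Moreover, if a uniformly random word of $\Z_q^n$ is transmitted, then it is the only word consistent with two outputs with probability at most $1/2+12t/n$.
\end{theorem}

\begin{proof}
Given the insertions and deletions of a channel, there are at least $\binom{n-t}{t_s}$ equally likely choices of substitutions, and they give distinct outputs. So no output has probability greater than $1/\binom{n-t}{t_s}$. In a $1$-decodable code, each codeword thus has at least $\binom{n-t}{t_s}/2$ outputs which no other codeword has. There are at most $2q^{n+t}$ possible outputs, and the first bound follows.

For two channels, choose the triple $(\bx,E_1,E_2)$ uniformly, with $\bx\in\Z_q^n$ and both patterns admissible. Let $S_j$ be the set of positions which are substituted in channel $j$ and copied in the other channel. By \eqref{eq:def},
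$$\Ex(t_s-|S_j|)\le\frac{2t}n+\frac{t_st}n\le\frac{3t_st}n .$$
Hence the event $\min\{|S_1|,|S_2|\}\ge t_s/2$, which does not depend on $\bx$, fails with probability at most $12t/n\le1/4$.

At each position of $S_1\cup S_2$, the two outputs show different symbols and $\bx$ agrees with one of them. Split $S_1\cup S_2$ in any way into sets $T_1$ and $T_2$ with $|T_j|=|S_j|$. Change $\bx$ so that it agrees with channel $2$ on $T_1$ and with channel $1$ on $T_2$, and adjust the substitutions accordingly. We obtain another admissible triple with the same outputs. This operation partitions the triples into classes of size
$$\binom{|S_1|+|S_2|}{|S_1|}\ge2^{\min\{|S_1|,|S_2|\}},$$
and the words $\bx$ within a class are distinct.

For any code $C$, at most one triple in each class has the property that $\bx$ is the only consistent codeword. If $C$ is $2$-decodable, we obtain
$$\frac{|C|}{q^n}\Bigl(\frac12-\frac14\Bigr)\le2^{-t_s/2},$$
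which is the second bound. For the last claim, take $C=\Z_q^n$ and note that the classes have size at least $2$ except with probability $12t/n$.
\end{proof}

We can now collect the results.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (i) follows from Lemma~\ref{lem:reg} and Theorem~\ref{thm:alg}. For (ii), apply Lemma~\ref{lem:slack} and the union bound to a word $\bx'$ at Hamming distance one from the transmitted word.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A greedy code with pairwise edit distances greater than $2t$ gives $R(1)\le\log V(2t)=O(t\log(n/t))$. The upper bounds in (ii) and (iii) are Theorems~\ref{thm:two} and~\ref{thm:three}, since $R(N)$ is nonincreasing in $N$. For (iv), take the code of all regular words. By Theorem~\ref{thm:alg}, $\lceil e^{A\mu}\rceil$ rounds succeed with probability at least $1-1/e$, and one round succeeds with probability at least $1/2$ if $A\mu\le1/2$.

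The lower bounds in (i) and (ii) follow from Theorem~\ref{thm:low12}, because $t_s\ge\alpha t$, $c$ is small and $K$ is large. Finally, $\alpha^2\mu\le\nu\le\mu$, so Theorem~\ref{thm:lowN} gives the lower bound in (iii).
\end{proof}

\begin{remark}
Our results determine orders of magnitude. The constants in the proofs are large, and we have not identified the optimal ones. The exponential lower bound relies on insertions interacting with a second error type. For other channels, such as those with only deletions, the upper bounds remain valid, but we do not claim that they are tight.
\end{remark}

\end{document}
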